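\documentclass[reqno, 11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Hierarchical cubes: Gibbs measures from product measures]{Hierarchical cubes: Gibbs measures from product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We give a short proof of the theorem of Jansen and Neumann on the hard-core gas of dyadic cubes: for arbitrary activities there is at most one Gibbs measure, and there is one exactly when two summability conditions hold. The proof shows that every Gibbs measure becomes an explicit product measure when it is conditioned on the absence of large cubes at the origin. Uniqueness and both conditions are read off from these product measures. Arbitrarily small cubes and infinite partition functions are included.
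\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

\noindent This note revisits the main theorem of the article \cite{JN} by Jansen and Neumann. Their model, which extends one introduced by Jansen \cite{J}, is a gas of dyadic cubes in $\R_+^d$. Cubes of all sizes may occur, each has its own activity $z(B)$, and the only interaction is that they must be disjoint. Since a cube has infinitely many subcubes, its partition function can be infinite. Gibbs measures are therefore defined by the GNZ equation of Georgii \cite{G} and Nguyen and Zessin \cite{NZ}.

The theorem, restated as Theorem~\ref{thm:main} below, says that there is never more than one Gibbs measure, and it characterises existence by two summability conditions. The only earlier proof we know is the original one, which takes eight lemmas \cite[Lemmas~3.1--3.8]{JN}. It passes from the GNZ equation to an auxiliary system, the top-down equations, and solves this system by keeping the maximal cubes of a Bernoulli field. The auxiliary system is weaker than the GNZ equation, so one must then find out when its solution is Gibbsian. This is reduced to an infinite product formula for partition functions, which is analysed by a truncation of small scales in the finite case and by a further argument in the infinite case.

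Our proof needs two lemmas and works with the GNZ equation throughout. The idea is to remove from the tree of cubes all cubes with infinite partition function, together with the cubes $[0,2^k)^d$, $k>n$. What is left falls apart into non-interacting subtrees with finite partition functions, so it carries an obvious product measure $\Q_n$. Under a Gibbs measure, the removed cubes of the first kind never occur. Those of the second kind form a chain, so at most one of them occurs, and for large $n$ most likely none does. Hence the only candidate for a Gibbs measure is the limit of the $\Q_n$. One summability condition says that the GNZ equation holds at the cubes with infinite partition function, and the other says that a normalising constant is finite. The top-down equations, the Bernoulli field, the product formula and the truncation are not needed.

Several ingredients come from the earlier articles. The recursion for partition functions, and the independence of subcubes that it expresses, are used in the proofs of \cite[Theorems~3.1 and~3.2]{J}. The summation over finite configurations in our Lemma~\ref{lem:one-block} is taken from the proof of \cite[Lemma~3.1]{JN}, and the observation on chains appears in the proof of \cite[Lemma~3.2]{JN}. Maximal cubes with finite partition function, and the lower bound in Eq.~\eqref{eq:void} below, are used in \cite[Lemma~3.8]{JN} to estimate an infinite product. Our contribution is to cut the chain at the origin and to base the whole argument on the resulting measures $\Q_n$. All ingredients are proved here, and no result of \cite{J,JN} is assumed.

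The note is organised in two further sections. Section~\ref{sec:results} contains the definitions and the theorem (Subsection~\ref{subsec:existence}), followed by the formula for correlation functions that \cite{JN} obtains along the way (Subsection~\ref{subsec:correlations}). Section~\ref{sec:proofs} contains the proofs.

\section{Main results} \label{sec:results}

\subsection{Existence and uniqueness of Gibbs measures} \label{subsec:existence}

Let $d\in\N$ and $\R_+=[0,\infty)$. A \emph{block} of scale $j\in\Z$ is a cube $\mathbf k+[0,2^j)^d$ with $\mathbf k\in 2^j\N_0^d$, and $\mathbb B$ is the set of all blocks. Any two blocks are disjoint or nested; the symbol $\subset$ allows equality. The \emph{children} of a block of scale $j$ are its $2^d$ subblocks of scale $j-1$.

A configuration is a set $\omega\subset\mathbb B$. The space $\Omega\cong\{0,1\}^{\mathbb B}$ of configurations carries the product $\sigma$-algebra. For a block $\Lambda$ we write
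\[
	\omega_\Lambda:=\{B\in\omega\mid B\subset\Lambda\},\qquad
	\mathcal V_\Lambda:=\{\omega\in\Omega\mid \text{no block of $\omega$ meets $\Lambda$}\}.
\]
An \emph{activity} is any map $z:\mathbb B\to\R_+$.

\begin{definition} \label{def:gibbs}
	The set $\mathcal G(z)$ of Gibbs measures consists of the probability measures $\P$ on $\Omega$ such that, for every measurable $F:\mathbb B\times\Omega\to\R_+$,
	\[
		\E\Bigl[\sum_{B\in\omega}F(B,\omega)\Bigr]
		=\sum_{B\in\mathbb B}z(B)\,\E\bigl[\mathbf 1_{\mathcal V_B}\,F(B,\omega\cup\{B\})\bigr].
	\]
\end{definition}

\noindent Equivalently, for every block $B$ the measure satisfies the \emph{GNZ equation at $B$}:
\begin{equation} \label{eq:gnz}
	\P\bigl(\{\omega\ni B\}\cap\mathcal A\bigr)=z(B)\,\P(\mathcal V_B\cap\mathcal A)
\end{equation}
for all events $\mathcal A$ determined by $\omega\setminus\{B\}$. For one direction take $F=\mathbf 1_{\{B\}\times\mathcal A}$. For the other, apply Eq.~\eqref{eq:gnz} to the events $\{F(B,\omega\cup\{B\})>t\}$, integrate over $t>0$ and sum over $B$. The choice $\mathcal A=\{\omega\ni B'\}$, where $B'\neq B$ meets $B$, shows that under a Gibbs measure the blocks of $\omega$ are almost surely pairwise disjoint.

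Let $\Delta_\Lambda$ be the countable set of all finite families of pairwise disjoint subblocks of $\Lambda$, the empty family included. The \emph{partition function} of $\Lambda$ is
\[
	\Xi_\Lambda:=\sum_{\eta\in\Delta_\Lambda}z^\eta\in[1,\infty],\qquad z^\eta:=\prod_{B\in\eta}z(B).
\]
Keeping only the families with at most one member, or dropping disjointness, gives
\begin{equation} \label{eq:bounds}
	1+\sum_{B\subset\Lambda}z(B)\leq\Xi_\Lambda\leq\exp\Bigl(\sum_{B\subset\Lambda}z(B)\Bigr).
\end{equation}
(Admitting infinite families, as in \cite{JN}, gives the same value, since they have weight zero when $\sum_{B\subset\Lambda}z(B)<\infty$.) The \emph{effective activity} is
\[
	\widehat z(\Lambda):=\frac{z(\Lambda)}{\prod_{C\text{ child of }\Lambda}\Xi_C},
\]
with $1/\infty=0$ here and below.

The criterion is easiest to state for activities that depend on the scale alone.

\begin{theorem}[{\cite[Theorem~2.2]{JN}}] \label{thm:hom}
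	Suppose that $z(B)=z_j$ for all blocks $B$ of scale $j$ and all $j\in\Z$, and write $\widehat z_j$ for the corresponding effective activities. There is exactly one Gibbs measure if both $\sum_{j\geq0}2^{dj}z_{-j}$ and $\sum_{j\geq0}\widehat z_j$ are finite, and there is none otherwise.
\end{theorem}

\noindent This is a special case of the next theorem. Indeed, by Eq.~\eqref{eq:bounds}, if the first series converges then all partition functions are finite and Condition~(i) below is void. If it diverges then all of them are infinite and Condition~(i) fails. Convergence of the second series is Condition~(ii).

\begin{theorem}[{\cite[Theorem~2.3]{JN}}] \label{thm:main}
	Every activity $z$ has at most one Gibbs measure. It has one if and only if it satisfies both of the following conditions:
	\begin{itemize}
		\item[(i)] Every block $\Lambda$ with $\Xi_\Lambda=\infty$ satisfies
		\[
			\sum_{B\subset\Lambda:\ \Xi_B<\infty}z(B)=\infty.
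		\]
		\item[(ii)] Every block $B$ satisfies
		\[
			\sum_{B'\supset B}\widehat z(B')<\infty.
		\]
	\end{itemize}
\end{theorem}

\subsection{Correlation functions} \label{subsec:correlations}

The proof in \cite{JN} also identifies the Gibbs measure as a so-called hierarchical measure, and the later sections of that article rely on this. The identification amounts to the following formula. We do not use it for Theorem~\ref{thm:main}, but it is quickly recovered afterwards.

\begin{prop}[{cf.\ \cite[Lemmas~3.1--3.4]{JN}}] \label{prop:correlations}
	Let $\P\in\mathcal G(z)$, let $\eta$ be a finite family of pairwise disjoint blocks, and let $\mathbb A_\eta\supset\eta$ be the set of blocks that contain a member of $\eta$. Then
	\[
		\P(\omega\supset\eta)=\frac{\prod_{B\in\eta}\widehat z(B)}{\prod_{B\in\mathbb A_\eta}\bigl(1+\widehat z(B)\bigr)}.
	\]
\end{prop}

\section{Proofs} \label{sec:proofs}

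\noindent In Subsection~\ref{subsec:proof-main} we first determine what the GNZ equation says about a single block. We then introduce the product measures $\Q_n$ and deduce Theorem~\ref{thm:main}. Proposition~\ref{prop:correlations} is proved in Subsection~\ref{subsec:proof-correlations}.

\subsection{Proof of Theorem~\ref{thm:main}} \label{subsec:proof-main}

Call a block $\Lambda$ \emph{light} if $\Xi_\Lambda<\infty$ and \emph{heavy} otherwise. Subblocks of light blocks are light. For light $\Lambda$, the weights $\mu_\Lambda(\eta):=z^\eta/\Xi_\Lambda$ define a probability measure on $\Delta_\Lambda$.

Choosing an element of $\Delta_\Lambda$ other than $\{\Lambda\}$ is the same as choosing an element of $\Delta_C$ for each child $C$ of $\Lambda$, and the weights multiply. Hence $\Xi_\Lambda=z(\Lambda)+\prod_C\Xi_C$. For heavy $\Lambda$ this gives $\widehat z(\Lambda)=0$. For light $\Lambda$ it gives $\Xi_\Lambda=(1+\widehat z(\Lambda))\prod_C\Xi_C$, and so
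\begin{equation} \label{eq:split}
	\bigl(1+\widehat z(\Lambda)\bigr)\,\mu_\Lambda
	=\widehat z(\Lambda)\,\delta_{\{\Lambda\}}+\bigotimes_{C\text{ child of }\Lambda}\mu_C.
\end{equation}
Here and below, $\bigotimes$ denotes the law of the union of independent samples.

\begin{lemma} \label{lem:one-block}
	Let $\P\in\mathcal G(z)$ and $\Lambda\in\mathbb B$. Let $\mathcal A$ be an event that is determined by $\omega\setminus\omega_\Lambda$ and on which no block of $\omega$ strictly contains $\Lambda$.
	\begin{itemize}
		\item[(a)] If $\Lambda$ is light, then $\P(\{\omega_\Lambda=\eta\}\cap\mathcal A)=\mu_\Lambda(\eta)\,\P(\mathcal A)$ for all $\eta\in\Delta_\Lambda$.
		\item[(b)] If $\Lambda$ is heavy, then $\P(\mathcal V_\Lambda)=\P(\omega\ni\Lambda)=0$.
	\end{itemize}
\end{lemma}

\begin{proof}
	Let $B\in\eta\in\Delta_\Lambda$. On the event $\{\omega_\Lambda\setminus\{B\}=\eta\setminus\{B\}\}\cap\mathcal A$, no block of $\omega\setminus\{B\}$ meets $B$. For this event Eq.~\eqref{eq:gnz} therefore reads
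	\[
		\P\bigl(\{\omega_\Lambda=\eta\}\cap\mathcal A\bigr)=z(B)\,\P\bigl(\{\omega_\Lambda=\eta\setminus\{B\}\}\cap\mathcal A\bigr).
	\]
	Removing the blocks of $\eta$ one by one, we get
	\begin{equation} \label{eq:weights}
		\P\bigl(\{\omega_\Lambda=\eta\}\cap\mathcal A\bigr)=z^\eta\,\P\bigl(\{\omega_\Lambda=\varnothing\}\cap\mathcal A\bigr).
	\end{equation}

	(a) Eqs.~\eqref{eq:gnz} and \eqref{eq:bounds} give $\E|\omega_\Lambda|\leq\sum_{B\subset\Lambda}z(B)<\infty$, so $\omega_\Lambda\in\Delta_\Lambda$ almost surely. Summing Eq.~\eqref{eq:weights} over $\eta$ thus yields $\P(\mathcal A)=\Xi_\Lambda\,\P(\{\omega_\Lambda=\varnothing\}\cap\mathcal A)$. Insert this into Eq.~\eqref{eq:weights}.

	(b) Take for $\mathcal A$ the whole event that no block of $\omega$ strictly contains $\Lambda$. Summing Eq.~\eqref{eq:weights} over $\eta$ yields $1\geq\sum_\eta z^\eta\,\P(\mathcal V_\Lambda)$. Hence $\P(\mathcal V_\Lambda)=0$, and $\P(\omega\ni\Lambda)=0$ by Eq.~\eqref{eq:gnz}.
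\end{proof}

\noindent We now cut the tree. For $n\in\N_0$ let $\Lambda_n:=[0,2^n)^d$ and
\[
	\mathbb F_n:=\{\text{light blocks}\}\setminus\{\Lambda_k\mid k>n\},\qquad
	\mathcal E_n:=\{\omega\subset\mathbb F_n\}.
\]
The blocks $\Lambda_k$, $k>n$, are exactly those that strictly contain $\Lambda_n$, so $\mathbb F_n$ is closed under passing to subblocks. Every block lies in $\Lambda_k$ for all large $k$, and hence in only finitely many members of $\mathbb F_n$. Let $\mathbb M_n$ be the set of maximal members of $\mathbb F_n$. It follows that these are pairwise disjoint and that $\mathbb F_n$ consists precisely of their subblocks. Define
\[
	\Q_n:=\bigotimes_{M\in\mathbb M_n}\mu_M,
\]
which is $\delta_\varnothing$ if $\mathbb M_n$ is empty. This is a probability measure on $\Omega$ with $\Q_n(\mathcal E_n)=1$.

\begin{lemma} \label{lem:product}
	For every activity and every $n\in\N_0$, the following hold.
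	\begin{itemize}
		\item[(a)] $\Q_n$ satisfies the GNZ equation at every $B\in\mathbb F_n$.
		\item[(b)] For heavy $\Lambda$, one has $\Q_n(\mathcal V_\Lambda)=0$ if and only if the sum for $\Lambda$ in Condition~(i) is infinite.
		\item[(c)] If $n\geq1$, then $\Q_{n-1}=\bigl(1+\widehat z(\Lambda_n)\bigr)\,\Q_n(\,\cdot\,\cap\mathcal E_{n-1})$.
	\end{itemize}
\end{lemma}

\begin{proof}
	(a) Let $B\subset M\in\mathbb M_n$. The map $\eta\mapsto\eta\cup\{B\}$ is a bijection from $\Delta_M\cap\mathcal V_B$ onto $\{\eta\in\Delta_M\mid\eta\ni B\}$, and it multiplies weights by $z(B)$. So $\mu_M$ satisfies Eq.~\eqref{eq:gnz}. Under $\Q_n$, the configuration $\omega\setminus\omega_M$ is independent of $\omega_M$ and none of its blocks meets $B$. Conditioning on it proves the claim.

	(b) No light block contains $\Lambda$, so each $M\in\mathbb M_n$ is contained in $\Lambda$ or disjoint from it. Put $s:=\sum_{B\in\mathbb F_n:\,B\subset\Lambda}z(B)$. By independence and Eq.~\eqref{eq:bounds},
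	\begin{equation} \label{eq:void}
		\Q_n(\mathcal V_\Lambda)=\prod_{M\in\mathbb M_n:\,M\subset\Lambda}\frac1{\Xi_M},
		\qquad
		1+s\leq\prod_{M\in\mathbb M_n:\,M\subset\Lambda}\Xi_M\leq\e^s.
	\end{equation}
	Thus $\Q_n(\mathcal V_\Lambda)=0$ if and only if $s=\infty$. The sum $s$ differs from the one in Condition~(i) by finitely many terms, because $\Lambda$ contains only finitely many $\Lambda_k$.

	(c) We have $\mathbb F_{n-1}=\mathbb F_n\setminus\{\Lambda_n\}$. If $\Lambda_n$ is heavy, then $\mathbb F_{n-1}=\mathbb F_n$ and $\widehat z(\Lambda_n)=0$, so there is nothing to prove. If $\Lambda_n$ is light, then it belongs to $\mathbb M_n$, and replacing it by its children turns $\mathbb M_n$ into $\mathbb M_{n-1}$. Apply Eq.~\eqref{eq:split} to the factor $\mu_{\Lambda_n}$ of $\Q_n$; restricting to $\mathcal E_{n-1}$ removes exactly the Dirac term.
\end{proof}

\noindent Part~(c) allows us to glue the measures $\Q_n$ together.

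\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Put $c_n:=\prod_{k=1}^n(1+\widehat z(\Lambda_k))$, with $c_0=1$, and $c:=\lim_n c_n\in[1,\infty]$. For any block $B$, the sets $\{B'\in\mathbb B\mid B'\supset B\}$ and $\{\Lambda_k\mid k\geq1\}$ differ by finitely many elements. So Condition~(ii) is equivalent to $c<\infty$. By Lemma~\ref{lem:product}(c), the measures $c_n\Q_n$ increase with $n$. Their setwise limit
	\[
		\nu:=\lim_{n\to\infty}c_n\Q_n
	\]
	is therefore a measure, of total mass $c$.

	\emph{Sufficiency.} Assume (i) and (ii), and fix a block $B$. For all large $n$, the measure $\Q_n$ satisfies the GNZ equation at $B$. If $B$ is light, this is Lemma~\ref{lem:product}(a). If $B$ is heavy, both sides of Eq.~\eqref{eq:gnz} vanish, the left because $B\notin\mathbb F_n$ and the right by (i) and Lemma~\ref{lem:product}(b). Multiplying the equation by $c_n/c$ and letting $n\to\infty$, we find that $\nu/c\in\mathcal G(z)$.

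	\emph{Necessity and uniqueness.} Let $\P\in\mathcal G(z)$. For $M\in\mathbb M_n$, the event $\mathcal E_n$ is determined by $\omega\setminus\omega_M$ and excludes all blocks that strictly contain $M$. Given distinct $M_1,\ldots,M_r\in\mathbb M_n$ and $\eta_i\in\Delta_{M_i}$, we may therefore apply Lemma~\ref{lem:one-block}(a) to each $M_i$ in turn and obtain
	\[
		\P\bigl(\{\omega_{M_1}=\eta_1,\ldots,\omega_{M_r}=\eta_r\}\cap\mathcal E_n\bigr)=\P(\mathcal E_n)\prod_{i=1}^r\mu_{M_i}(\eta_i).
	\]
	On $\mathcal E_n$ the configuration is the union of the $\omega_M$, $M\in\mathbb M_n$, so this says that
	\begin{equation} \label{eq:conditioned}
		\P(\,\cdot\,\cap\mathcal E_n)=\P(\mathcal E_n)\,\Q_n.
	\end{equation}
	Evaluating at $\mathcal E_{n-1}$ and using Lemma~\ref{lem:product}(c) gives $\P(\mathcal E_n)=(1+\widehat z(\Lambda_n))\,\P(\mathcal E_{n-1})$ for $n\geq1$. Hence $\P(\mathcal E_n)=c_n\,\P(\mathcal E_0)$.

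	Almost surely, $\omega$ contains no heavy block, by Lemma~\ref{lem:one-block}(b), and at most one of the mutually overlapping blocks $\Lambda_k$. Thus $\P(\mathcal E_n)\uparrow1$. This forces $c<\infty$, which is (ii), and $\P(\mathcal E_n)=c_n/c$. Letting $n\to\infty$ in Eq.~\eqref{eq:conditioned} gives $\P=\nu/c$, which proves uniqueness. Finally, for heavy $\Lambda$, Lemma~\ref{lem:one-block}(b) gives
	\[
		\Q_0(\mathcal V_\Lambda)\leq\nu(\mathcal V_\Lambda)=c\,\P(\mathcal V_\Lambda)=0,
	\]
	and (i) follows from Lemma~\ref{lem:product}(b).
\end{proof}

\begin{remark}
	If some block is heavy, then so is $\Lambda_n$ for all large $n$, and the sequence $(\Q_n)$ is eventually constant. The Gibbs measure, when it exists, is then just the product of the measures $\mu_M$ over the maximal light blocks $M$. The example with independent intervals in \cite[Subsection~2.1]{JN} is an instance of this.
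\end{remark}

\subsection{Proof of Proposition~\ref{prop:correlations}} \label{subsec:proof-correlations}

We have seen that a Gibbs measure is the setwise limit of the $\Q_n$, so it suffices to compute with these.

\begin{proof}[Proof of Proposition~\ref{prop:correlations}]
	If $\eta$ contains a heavy block $B$, both sides vanish, by Lemma~\ref{lem:one-block}(b) and $\widehat z(B)=0$. Otherwise $\eta\subset\mathbb F_n$ for large $n$. Starting from the blocks in $\mathbb M_n$, apply Eq.~\eqref{eq:split} to the finitely many blocks $B\in\mathbb A_\eta\cap\mathbb F_n$ in order of decreasing scale. The event $\{\omega\supset\eta\}$ selects the Dirac term when $B\in\eta$ and the product term otherwise. Therefore
	\[
		\Q_n(\omega\supset\eta)=\frac{\prod_{B\in\eta}\widehat z(B)}{\prod_{B\in\mathbb A_\eta\cap\mathbb F_n}\bigl(1+\widehat z(B)\bigr)}.
	\]
	Now let $n\to\infty$. The sets $\mathbb F_n$ increase to the set of light blocks, and $\widehat z$ vanishes on all other blocks.
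\end{proof}

\end{document}
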